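# A short proof of the Christensen–Neshveyev theorem on primitive ideals of Exel–Pardo algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Hong and Szymański [HS] described the primitive ideal space of a graph C\*-algebra, and Carlsen and Sims [CS] gave another exposition for row-finite graphs without sources. Sims and Williams [SW] listed the primitive ideals for Deaconu–Renault groupoids. Christensen and Neshveyev [CN, Theorem 4.28] extended the Hong–Szymański theorem to Exel–Pardo algebras, under conditions that they showed to be sharp. They deduced this from a general result on graded groupoids [CN, Theorems 2.8 and 2.14].

Theirs is the only proof I know. It rests on:

- the Effros–Hahn conjecture for groupoids, proved in [IW] by disintegration theory;
- the theory of isotropy fibres of ideals [CN1];
- the main theorem of [CN2] on the Jacobson topology;
- a long case analysis of quasi-orbits [CN, §4.1].

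**What is new.** We prove the same theorems, with the same hypotheses, using none of these four ingredients. Theorem A is the groupoid result, Theorem B is the main theorem on Exel–Pardo algebras together with its sharpness, and Theorem C is the higher rank version. There are three simplifications.

1. The existence of enough primitive ideals comes from embedding $C^*(\mathcal G)$ in a tensor product with the group C\*-algebra of the grading group and extending an irreducible representation. This replaces [IW] and [CN1].
2. The necessity of the convergence criterion comes from one explicit test element, (6) below. Both directions are proved directly at every unit.
3. The quasi-orbits of a self-similar graph are read off from one formula for orbit closures (Lemma 3).

**Borrowed ideas.** The Baire argument of Lemma 1 is in [SW, CN1]. Extending a point evaluation to a state is the method of Archbold and Spielberg [AS]. Identity (5) is Fell's absorption principle. Taking limits of the canonical vector states follows [CN2, §2]. Maximal tails and breaking vertices are as in [BHRS], with equivariant versions from [CN]. Lemma 4 is the usual analysis of the gauge-fixed algebra, and the sharpness argument is that of [CN, Proposition 2.13]. Apart from the construction of the groupoids, we use only standard facts, collected in §2.

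## 2. Standard facts

Throughout, $\mathcal G$ is a second countable locally compact Hausdorff étale groupoid with unit space $X$. We write $[x]$ for the orbit of $x$, $\mathcal G_x=s^{-1}(x)$, and $\mathcal G_x^x$ for the isotropy group. A bisection *fixes* $y$ if it meets $\mathcal G^y_y$.

**Amenability** [BO, §§4.5, 5.6, 10.1]. The groupoid $\mathcal G$ is amenable if and only if $C_r^*(\mathcal G)$ is nuclear. In that case $C^*(\mathcal G)=C^*_r(\mathcal G)$, and the reduction $\mathcal G_Y$ to any closed invariant set $Y$ is amenable. Nuclearity passes to quotients, extensions and inductive limits. It also passes from the fixed-point algebra of a compact group action to the whole algebra.

**Supports** [SW, §2]. The *support* of an ideal $J\subset C^*(\mathcal G)$ is the closed invariant set $Y$ with $J\cap C_0(X)=C_0(X\setminus Y)$. The ideal $J$ is the preimage of an ideal of the quotient $C^*(\mathcal G_Y)$.

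**Induction.** Let $\rho$ be a unitary representation of a subgroup $S\subset\mathcal G^x_x$. Then $\operatorname{Ind}_S\rho$ acts on the functions $\xi\colon\mathcal G_x\to H_\rho$ that satisfy $\xi(tg)=\rho(g)^*\xi(t)$ for $g\in S$ and are square-summable over $\mathcal G_x/S$. The action is
$$(f\xi)(t)=\sum_{r(g)=r(t)}f(g)\,\xi(g^{-1}t).$$
Its kernel has support $\overline{[x]}$. Induction preserves direct sums and weak containment.

Induction from $\mathcal G^x_x$ preserves irreducibility. Indeed, an operator in the commutant preserves the cyclic subspace of functions supported on $\mathcal G^x_x$, and commutes there with $\rho$.

The regular representation of $S$ induces the regular representation on $\ell^2(\mathcal G_x)$. If $[x]$ is dense, the latter is faithful on $C^*_r(\mathcal G)$, because the expectation onto $C_0(X)$ is faithful.

**States.** If $\rho$ is the GNS representation of a normalized positive definite function $\psi$ on $S$, then $\operatorname{Ind}_S\rho$ is the GNS representation of the state
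$$f\mapsto\sum_{g\in S}f(g)\psi(g).\tag{1}$$
Every state $\varphi$ that restricts to $\mathrm{ev}_x$ on $C_0(X)$ has this form with $S=\mathcal G^x_x$. Indeed, Cauchy–Schwarz gives $\varphi(f)=\varphi(bfb)$ for $b\in C_c(X)$ with $0\le b\le1$ and $b(x)=1$. Shrinking the support of $b$ shows that $\varphi(f)$ depends only on $f|_{\mathcal G^x_x}$.

If a state vanishes on an ideal, so does its GNS representation.

## 3. Graded groupoids

Let $\Phi\colon\mathcal G\to\Gamma$ be a continuous homomorphism to a discrete group. We call $\Phi(g)$ the *degree* of $g$.

For a closed invariant set $Y$, let $N_Y$ be the interior in $\mathcal G_Y$ of the isotropy of $\mathcal G_Y$. It is a subgroupoid closed under conjugation. For $Y=\overline{[x]}$ put $I_x=N_Y\cap\mathcal G^x_x$. Since $s$ is open and $[x]$ is dense in $Y$,
$$\text{every nonempty open subset of }N_Y\text{ contains a conjugate of an element of }I_x.\tag{2}$$

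Following [CN], we say that $\mathcal G$ has *essentially central isotropy* if $\Phi$ maps each $I_x$ injectively into the centre $Z(\Gamma)$. Conjugation then preserves the degrees of elements of $I_x$, so $I_x$ is central in $\mathcal G^x_x$. By (2), the group $H_Y:=\Phi(N_Y)$ equals $\Phi(I_x)$ whenever $\overline{[x]}=Y$.

For a character $\chi$ of $Z(\Gamma)$, abbreviate $\chi(\Phi(g))$ to $\chi(g)$. Put
$$\omega_x^\chi=\operatorname{Ind}_{I_x}\chi,\qquad P_{x,\chi}=\ker\omega_x^\chi,\qquad\varphi_{x,\chi}(f)=\sum_{g\in I_x}f(g)\chi(g).$$
Thus $\omega^\chi_x$ is the GNS representation of $\varphi_{x,\chi}$. Below, convergence along a finite set of indices is understood to hold automatically.

**Theorem A.** *Let $\mathcal G$ be amenable with essentially central isotropy.*

(a) *The ideals $P_{x,\chi}$ are exactly the primitive ideals of $C^*(\mathcal G)$. We have $P_{x,\chi}=P_{y,\kappa}$ if and only if $\overline{[x]}=\overline{[y]}$ and $\chi=\kappa$ on $\Phi(I_x)$. If $\tau$ is an irreducible representation of $\mathcal G^x_x$ in which $I_x$ acts by $\chi$, then $\ker\operatorname{Ind}\tau=P_{x,\chi}$.*

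(b) *For each $g\in I_x$ choose an open bisection $W_g\ni g$ of $\mathcal G$. The following are equivalent.*

- (i) *$P_{x_n,\chi_n}\to P_{x,\chi}$.*
- (ii) *There are $y_n\in[x_n]$ with $y_n\to x$ such that, for each $g\in I_x$, $\chi_n(g)\to\chi(g)$ along the $n$ with $W_g\cap I_{y_n}\neq\emptyset$.*
- (iii) *There are $y_n\in[x_n]$ with $y_n\to x$ such that, for each $g\in I_x$, $\chi_n(g)\to\chi(g)$ along the $n$ for which $W_g$ fixes $y_n$.*

### Preliminaries

Call $x$ *generic* if $I_x=\mathcal G^x_x$. This is a property of the orbit of $x$.

**Lemma 1.** *If $Y$ is an orbit closure or the support of a primitive ideal, then $Y=\overline{[x]}$ for some generic $x$.*

*Proof.* Any two nonempty invariant open subsets of $Y$ meet. In the second case this holds because primitive ideals are prime, and disjoint invariant open sets give ideals with zero product. So each such set is dense. Applying this to the saturations of a countable base shows that the points with dense orbit are comeagre in $Y$.

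The boundary of the isotropy of $\mathcal G_Y$ is closed and nowhere dense, so its image under $s$ is meagre. Now apply Baire's theorem. ∎

**Lemma 2.** *The ideal $P_{x,\chi}$ depends only on $Y=\overline{[x]}$ and $\chi|_{H_Y}$, and it is primitive.*

*Proof.* Let $\overline{[y]}=Y$, and choose $x_n\in[x]$ with $x_n\to y$. Fix $\gamma\in H_Y$. The element of $I_y$ of degree $\gamma$ lies in an open bisection of $N_Y$ of degree $\gamma$. It is therefore the limit of the elements of $I_{x_n}$ of degree $\gamma$.

Each $f\in C_c(\mathcal G)$ involves only finitely many degrees, so $\varphi_{x_n,\chi}\to\varphi_{y,\chi}$. Right translation gives $\omega_{x_n}^\chi\cong\omega_x^\chi$, so all these states vanish on $P_{x,\chi}$. Hence $P_{x,\chi}\subset P_{y,\chi}$, and equality follows by symmetry. If we take $y$ generic, then $\omega^\chi_y$ is irreducible. ∎

We need one computation. Let $W$ be an open bisection of constant degree $\gamma\in Z(\Gamma)$. For $b\in C_c(s(W))$, let $Wb\in C_c(W)$ be the function $g\mapsto b(s(g))$. Let $\pi=\operatorname{Ind}_S\rho$, where $I_x\subset S\subset\mathcal G^x_x$ and $I_x$ acts by $\chi$. For $t\in\mathcal G_x$,
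$$(\pi(Wb)\xi)(t)=\chi(\gamma)\,b(r(t))\,\xi(t)\qquad\text{if }W\cap I_{r(t)}\ne\emptyset.\tag{3}$$
Indeed, if $g\in W\cap I_{r(t)}$, then $t^{-1}gt\in I_x$ and $\xi(g^{-1}t)=\rho(t^{-1}gt)\xi(t)$. In particular,
$$\pi(Wb)=\chi(\gamma)\pi(b)\qquad\text{if }W\text{ consists of isotropy}.\tag{4}$$
Neither formula uses the injectivity of $\Phi$ on $I_x$.

### Proof of Theorem A(a)

Let $P$ be a primitive ideal of $A=C^*(\mathcal G)$. By passing to its support and using Lemma 1, we may assume that $P\cap C_0(X)=0$ and that $X=\overline{[x]}$ with $x$ generic.

**Step 1: $P_{x,\chi}\subset P$ for some $\chi$.** Let $\omega=\omega^1_x$, which acts on $\ell^2(\mathcal G_x/I_x)$, and let $B=\omega(A)$. Using the minimal tensor product, define a homomorphism
$$\delta\colon A\to B\otimes C^*(\Gamma),\qquad\delta(f)=\omega(f)\otimes u_\gamma\quad\text{for }f\in C_c(\Phi^{-1}(\gamma)).$$
For a unitary representation $\rho$ of $\Gamma$, the unitary that sends $\xi\in\ell^2(\mathcal G_x/I_x;H_\rho)$ to the function $t\mapsto\rho(\Phi(t))^*\xi(tI_x)$ gives an equivalence
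$$(\mathrm{id}\otimes\rho)\circ\delta\ \cong\ \operatorname{Ind}_{I_x}(\rho\circ\Phi).\tag{5}$$

Take first the regular representation of $\Gamma$. Since $\Phi$ is injective on $I_x$, the right side of (5) is a multiple of the regular representation on $\ell^2(\mathcal G_x)$. This is faithful on $A=C_r^*(\mathcal G)$, so $\delta$ is injective.

By extending a pure state from $\delta(A)$, we obtain an irreducible representation $\Pi$ of $B\otimes C^*(\Gamma)$ with $\ker(\Pi\circ\delta)\subset P$. It is the product of a representation of $B$ and a commuting representation $\rho$ of $\Gamma$. By Schur's lemma, $Z(\Gamma)$ acts in $\rho$ by a character $\chi$.

Since $B$ is nuclear, $\Pi$ factors through $\mathrm{id}\otimes\rho\colon B\otimes C^*(\Gamma)\to B\otimes\rho(C^*(\Gamma))$. (For abelian $\Gamma$, as in Theorems B and C, $\rho$ is scalar and this needs no nuclearity.) By (5), $(\mathrm{id}\otimes\rho)\circ\delta$ is a multiple of $\omega^\chi_x$. Hence $P_{x,\chi}\subset P$.

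**Step 2: $P\subset P_{x,\chi}$.** Since $C_0(X)$ embeds in $A/P$, the state $\mathrm{ev}_x$ extends to a state $\varphi$ of $A$ that vanishes on $P$. Write $\varphi$ in the form (1).

Each $g\in\mathcal G^x_x=I_x$ lies in an open bisection $W\subset N_X$ of constant degree. Choose $b\in C_c(s(W))$ with $b(x)=1$. By (4) and Step 1, $Wb-\chi(g)b\in P$. Applying $\varphi$ gives $\psi(g)=\chi(g)$. Thus $\varphi=\varphi_{x,\chi}$, and so $P\subset P_{x,\chi}$.

**Step 3: the remaining assertions.** The ideal $P_{x,\chi}$ determines its support $Y=\overline{[x]}$, so we may work in $\mathcal G_Y$. Given $\gamma\in H_Y$, take a nonempty open bisection $W\subset N_Y$ of degree $\gamma$, and $0\ne b\in C_c(s(W))$. Then $b\notin P_{x,\chi}$. By (4), $\chi(\gamma)$ is the unique scalar $c$ with $Wb-cb\in P_{x,\chi}$. Together with Lemma 2, this proves the criterion for equality.

Finally, $\ker\operatorname{Ind}\tau$ is primitive with support $Y$, so it equals $P_{x,\kappa}$ for some $\kappa$. It contains $Wb-\chi(\gamma)b$ by (4), so $\kappa=\chi$ on $H_Y$. ∎

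### Proof of Theorem A(b)

Shrinking the $W_g$ changes neither (ii) nor (iii), so we assume that each has constant degree. Clearly (iii) implies (ii).

**(i) implies (iii).** Fix a finite set $F\subset I_x$, a number $\varepsilon>0$, and an open set $U$ with $x\in U\subset\bigcap_{g\in F}s(W_g)$. Put
$$F_n=\{g\in F:|\chi_n(g)-\chi(g)|\ge\varepsilon\}.$$
By a diagonal argument over $(F,\varepsilon,U)$, it suffices to show that for all large $n$ some point of $U\cap[x_n]$ is fixed by no $W_g$ with $g\in F_n$.

Choose a real $b\in C_c(U)$ with $b(x)=1$, and set
$$d_g=W_gb-\chi(g)b,\qquad a=\varepsilon^2b^2-\sum_{g\in F}d_g^*d_g.\tag{6}$$
Each $d_g$ kills the cyclic vector of $\omega_x^\chi$, so $\varphi_{x,\chi}(a)=\varepsilon^2>0$. Hence the positive part $a_+$ is not in $P_{x,\chi}$. By (i), $a_+\notin P_{x_n,\chi_n}$ for all large $n$.

Suppose that for such an $n$ every point of $U\cap[x_n]$ is fixed by some $W_g$ with $g\in F_n$. The fixed-point sets are closed in $U$, so the same holds for every point of $U\cap\overline{[x_n]}$.

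Take a generic $y$ with $\overline{[y]}=\overline{[x_n]}$, and let $\pi=\omega_y^{\chi_n}$. If $t\in\mathcal G_y$ and $r(t)\in U$, then some $W_g$ with $g\in F_n$ meets $\mathcal G^{r(t)}_{r(t)}=I_{r(t)}$. So (3) gives, for every vector $\xi$,
$$\sum_{g\in F}|(\pi(d_g)\xi)(t)|^2\ \ge\ \varepsilon^2|(\pi(b)\xi)(t)|^2.$$
If $r(t)\notin U$, the right side is zero. Summing over $t\in\mathcal G_y/I_y$ gives $\pi(a)\le0$. Then $a_+\in\ker\pi=P_{x_n,\chi_n}$, a contradiction.

**(ii) implies (i).** Condition (ii) passes to subsequences, so it suffices to show that $J=\bigcap_nP_{x_n,\chi_n}$ is contained in $P_{x,\chi}$.

Let $\varphi$ be a weak\* cluster point of the states $\varphi_{y_n,\chi_n}$. It vanishes on $J$ and restricts to $\mathrm{ev}_x$. So it is a state of the form (1), given by a function $\psi$ on $\mathcal G^x_x$. Let $\rho$ be the GNS representation of $\psi$, with cyclic vector $\eta$. Then $J\subset\ker\operatorname{Ind}\rho$.

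For $g\in I_x$ and $b\in C_c(s(W_g))$, the number $\varphi_{y_n,\chi_n}(W_gb)$ equals $\chi_n(g)b(y_n)$ if $W_g$ meets $I_{y_n}$, and is zero otherwise. By (ii), $\psi(g)$ is therefore either $\chi(g)$ or $0$. Thus $\psi|_{I_x}=\chi1_S$, where $S$ is the subgroup $\{g\in I_x:\rho(g)\eta=\chi(g)\eta\}$.

The function $\chi1_S$ is the Fourier transform of Haar measure on the coset $\chi S^\perp\subset\widehat{I_x}$. So $\chi$ lies in the spectrum of $\rho|_{I_x}$. Extend it from $\rho(C^*(I_x))$ to a pure state of $\rho(C^*(\mathcal G^x_x))$. This gives an irreducible representation $\tau$, weakly contained in $\rho$, in which the central subgroup $I_x$ acts by $\chi$. By (a),
$$J\subset\ker\operatorname{Ind}\rho\subset\ker\operatorname{Ind}\tau=P_{x,\chi}.\qquad∎$$

## 4. Exel–Pardo algebras

### The groupoid

We recall the setting of [EP] and [CN, §3]. Let $E$ be a countable directed graph, with set of finite paths $E^*$. Paths are written $e_1e_2\cdots$ with $s(e_i)=r(e_{i+1})$.

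A *self-similar action* of a countable group $G$ is an action on $E^*$ that preserves length and commutes with $r$ and $s$, together with elements $g|_\mu\in G$ such that
$$g(\mu\nu)=(g\mu)(g|_\mu\nu),\quad g|_{\mu\nu}=(g|_\mu)|_\nu,\quad(gh)|_\mu=g|_{h\mu}h|_\mu,\quad g|_v=g\ \ (v\in E^0).$$
We assume that it is *pseudo-free*: $g\mu=\mu$ and $g|_\mu=1$ imply $g=1$.

A vertex $v$ is *singular* if $vE^1$ is empty or infinite. The space $X=\partial E$ consists of the infinite paths and the finite paths with singular source. It carries an action of $G$ and the shift $\sigma$.

Let $Z(\mu)\subset X$ be the set of paths beginning with $\mu$. The basic neighbourhoods of an infinite path are the sets $Z(\mu)$ containing it. Those of a finite path $\mu$ are the sets $Z(\mu)\setminus\bigcup_{e\in F}Z(\mu e)$, with $F\subset s(\mu)E^1$ finite.

The groupoid $\mathcal G=\mathcal G_{G,E}$ has an arrow $[\mu,g,\nu;y]$ from $\nu y$ to $\mu(gy)$ whenever $s(\mu)=gs(\nu)$ and $y\in Z(s(\nu))$. These arrows are subject to the identifications
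$$[\mu,g,\nu;\lambda y]=[\mu(g\lambda),g|_\lambda,\nu\lambda;y].$$
The degree of $[\mu,g,\nu;y]$ is $|\mu|-|\nu|\in\mathbb Z$. Letting $y$ vary gives a compact open bisection $Z(\mu,g,\nu)$. By pseudo-freeness, $\mathcal G$ is Hausdorff, and $[\mu,g,\mu;y]$ is a unit only if $g=1$.

For $z\in\mathbb T$, let $\pi_{x,z}$ be the representation induced from the character $z^{\Phi(\cdot)}$ of $\mathcal G^x_x$.

### The theorem

Write $v\ge w$ if $vE^*w\neq\emptyset$. A *maximal $G$-tail* is a nonempty $G$-invariant set $M\subset E^0$ with the following properties.

- (T1) If $v\ge w\in M$, then $v\in M$.
- (T2) If $v\in M$ is not singular, then $vE^1M\ne\emptyset$.
- (T3) For $v,w\in M$ there are $u\in M$ and $g\in G$ with $v\ge u$ and $w\ge gu$.

For $x\in X$, the set $M(x)=r([x])$ consists of the vertices $v$ such that $v\ge gu$ for some $g\in G$ and some vertex $u$ of $x$. It is a maximal $G$-tail: (T1) and (T2) are immediate, and for (T3) take the later of two vertices of $x$. A singular vertex $v$ is *$G$-breaking* if $0<|vE^1M(v)|<\infty$. Let $\mathcal{BV}$ be the set of such vertices.

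A path is *in $M$* if all its vertices are. It has *no entry in $M$* if, in addition, $|vE^1M|=1$ for each of its vertices $v$. A *$G$-circuit* is a pair $(h,\alpha)\in G\times E^*$ with $|\alpha|\ge1$ and $s(\alpha)=hr(\alpha)$.

We divide the maximal $G$-tails into three classes and choose a path for each tail.

- $L\in\mathcal L$ if there is an infinite path $x_L$ with no entry in $L$ and with $\Phi(\mathcal G^{x_L}_{x_L})=n_L\mathbb Z$ for some $n_L\ge1$.
- $M\in\mathcal M_0$ if some vertex $x_M\in M$ has $x_ME^1M=\emptyset$.
- $M\in\mathcal M_\infty$ otherwise. Here $x_M$ is any infinite path with $M(x_M)=M$. One exists by Lemma 3.

We call these paths, together with one vertex from each $G$-orbit in $\mathcal{BV}$, the *representatives*. The conditions of [CN, Proposition 4.26] are the following.

- (C1) If $v$ is singular and $vE^1M(v)$ is finite, then the stabilizer $G_v$ is trivial.
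- (C2) If $(h,\alpha)$ is a $G$-circuit with no entry in some $L\in\mathcal L$, then $G_{r(\alpha)}$ is trivial.
- (C3) If $v\in M\in\mathcal M_\infty$, then no $g\neq1$ fixes $vE^*M$ pointwise.

**Theorem B.** *Suppose that all vertex stabilizers are amenable. Then $\mathcal G$ is amenable. If (C1)–(C3) hold, there is a bijection*
$$\mathcal M_0\sqcup\mathcal M_\infty\sqcup(G\backslash\mathcal{BV})\sqcup(\mathcal L\times\mathbb T)\to\operatorname{Prim}C^*(\mathcal G)$$
*given by $M\mapsto\ker\pi_{x_M,1}$, $\ Gv\mapsto\ker\pi_{v,1}$ and $(L,z^{n_L})\mapsto\ker\pi_{x_L,z}$. For representatives $x,x_n$ and for $z,z_n\in\mathbb T$, convergence is then described as follows.*

1. *Suppose that $x$ is not of the form $x_L$ with $L\in\mathcal L$, or that $x_n\ne x$ for all $n$. Then $\ker\pi_{x_n,z_n}\to\ker\pi_{x,z}$ if and only if there are $y_n\in[x_n]$ with $y_n\to x$.*
2. *Suppose that $x_n=x=x_L$ for all $n$, with $L\in\mathcal L$. Then $\ker\pi_{x_n,z_n}\to\ker\pi_{x,z}$ if and only if $z_n^{n_L}\to z^{n_L}$.*

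*If one of (C1)–(C3) fails, then some primitive ideal is not of the form $\ker\pi_{x,z}$ with $x\in X$ and $z\in\mathbb T$.*

### Orbit closures

For a maximal $G$-tail $M$, let $Y_M$ be the boundary path space of the subgraph on $M$. It consists of the infinite paths in $M$ and the finite paths $\mu$ in $M$ for which $s(\mu)E^1M$ is empty or infinite. By (T1) and (T2), it is an invariant subset of $X$.

**Lemma 3.** (a) *For every $x\in X$ we have $\overline{[x]}=[x]\cup Y_{M(x)}$.*

(b) *Every maximal $G$-tail $M$ equals $M(x)$ for some $x\in Y_M$. If $M\notin\mathcal M_0$, then $x$ can be taken infinite.*

*Proof.* (a) Put $M=M(x)$. All paths of $[x]$ are in $M$, and by the definition of $M(x)$,
$$\text{every finite path in }M\text{ is an initial segment of a path in }[x].\tag{7}$$
So $\overline{[x]}$ contains every infinite path in $M$. Let $\mu$ be a finite path in $M$. If $s(\mu)E^1M$ is infinite, applying (7) to the paths $\mu e$ shows that $\mu\in\overline{[x]}$. If it is empty, (7) gives $\mu\in[x]$.

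Conversely, every $y\in\overline{[x]}$ is a path in $M$. If $y\notin Y_M$, then $y$ is finite and $s(y)E^1M$ is finite. Such a $y$ is isolated among the boundary paths in $M$, so $y\in[x]$.

(b) List $M$ as $u_1,u_2,\dots$, allowing repetitions, and let $\mu_0$ be a vertex of $M$. Given $\mu_{n-1}$, append an edge of $s(\mu_{n-1})E^1M$ if there is one. Then use (T3) to extend the result to a path $\mu_n$ in $M$ with $u_n\ge gs(\mu_n)$ for some $g$.

The union $x$ of the $\mu_n$ is either infinite or has $s(x)E^1M=\emptyset$. In both cases $x\in Y_M$ and $M(x)=M$. ∎

Note that $x\notin Y_{M(x)}$ exactly when $x$ is finite with $G$-breaking source $v$, and then $[x]=[v]$. So the orbit closures are precisely
$$Y_M\quad(M\text{ a maximal }G\text{-tail}),\qquad Y_{M(v)}\sqcup[v]\quad(Gv\in G\backslash\mathcal{BV}).\tag{8}$$
This list has no repetitions, because $r(\overline{[x]})=M(x)$ and the paths of length zero in $[v]$ form the set $Gv$.

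### Amenability

**Lemma 4.** *If all vertex stabilizers are amenable, then so is $\mathcal G$.*

*Proof.* The indicator functions $e_{\mu,g,\nu}$ of the sets $Z(\mu,g,\nu)$ span a dense subspace of $C^*_r(\mathcal G)$. They satisfy
$$e_{\mu,g,\nu}^*=e_{\nu,g^{-1},\mu},\qquad e_{\mu,g,\nu}\,e_{\nu\lambda,h,\beta}=e_{\mu(g\lambda),\,g|_\lambda h,\,\beta}.$$
Also $e_{\mu,g,\nu}e_{\alpha,h,\beta}=0$ if neither of $\nu,\alpha$ extends the other.

Let $D_n$ be the closed span of those with $|\mu|=|\nu|=n$. These multiply like the arrows of a discrete groupoid whose isotropy groups are vertex stabilizers. So $D_n$ is a quotient of a direct sum of algebras $C^*(G_v)\otimes\mathcal K(H)$, and is nuclear.

Since $D_mD_n\subset D_n$ for $m\le n$, the C\*-algebra $D_0+\dots+D_n$ is nuclear by induction on $n$. The union of these algebras is dense in the fixed-point algebra of the circle action defined by $\Phi$. Hence $C^*_r(\mathcal G)$ is nuclear. ∎

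### Proof of Theorem B

We begin with three observations about an orbit closure $Y=\overline{[x]}$.

**(O1)** An isolated point $y$ of $Y$ is generic and lies on every dense orbit of $Y$.

**(O2)** If $|\mu|\ne|\nu|$, then $Z(\mu,g,\nu)$ fixes at most one path, and that path is infinite.

To see this, invert if necessary so that $|\mu|>|\nu|$. The equation $\mu(gy)=\nu y$ gives $\mu=\nu\alpha$ and $y=\alpha(gy)$. So $y$ is infinite, and its first $j$ edges determine its first $j+|\alpha|$ edges.

**(O3)** Call $Y$ *bad* if some $g\ne1$ fixes a nonempty open subset of $Y$ pointwise. Then $Y$ is bad if and only if $\Phi$ is not injective on $I_x$.

Indeed, by (2), non-injectivity means that the open set $(N_Y\cap\Phi^{-1}(0))\setminus Y$ is nonempty. An arrow $[\mu,g,\nu;y]$ of degree zero is a non-unit isotropy element exactly when $\mu=\nu$, $gy=y$ and $g\ne1$.

We now go through the list (8).

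**Case 1: $\mathcal{BV}$ and $\mathcal M_0$.** For $M\in\mathcal M_0$, the vertex $x_M$ is isolated in $Y_M$, so $Y_M=\overline{[x_M]}$. This case therefore consists of the sets $Y=\overline{[v]}$ with $v$ singular and $vE^1M(v)$ finite.

Such a $v$ is isolated in $Y$. So $I_v=\mathcal G^v_v$, which is a copy of $G_v$ in degree zero. Hence $\Phi(I_v)=0$, and (C1) says exactly that none of these sets $Y$ is bad.

**Case 2: $Y=Y_L$ with $L\in\mathcal L$.** The path $x_L$ is the only point of $Y\cap Z(r(x_L))$. By (O1), $Y=\overline{[x_L]}$ and $\Phi(I_{x_L})=n_L\mathbb Z$. Also $L\notin\mathcal M_0$, since a finite and an infinite path cannot lie on one orbit.

Suppose that (C2) holds. Some shift $x$ of $x_L$ satisfies $\sigma^nx=hx$ with $n\geq1$ and $h\in G$. Every further shift satisfies an equation of the same form. So each vertex of $x$ is the range of a $G$-circuit with no entry in $L$, and has trivial stabilizer. An element of $\mathcal G^x_x$ of degree zero has the form $[\mu,g,\mu;y]$, where $g$ fixes the vertex $s(\mu)$ of $x$. It is therefore a unit, and $Y$ is not bad.

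Conversely, let $(h,\alpha)$ be a $G$-circuit with no entry in $L$. Each $G$-translate of a vertex of $\alpha$ receives exactly one edge from $L$, and the source of that edge is again such a translate. So $Y\cap Z(r(\alpha))$ is a single point, which $G_{r(\alpha)}$ fixes. If this group is nontrivial, then $Y$ is bad.

**Case 3: $Y=Y_M$ with $M\in\mathcal M_\infty$.** Here $Y=\overline{[x_M]}$ by Lemma 3(a).

Suppose that $N_Y$ has an element of nonzero degree. By (O2), its source $y$ is an infinite path isolated in $Y$. So $Y\cap Z(\lambda)=\{y\}$ for some $\lambda$. By (7), $\sigma^{|\lambda|}y$ has no entry in $M$. Then $M\in\mathcal L$, a contradiction. Thus $\Phi(N_Y)=0$.

Infinite paths are dense in $Y$, so every nonempty open subset of $Y$ contains $Y\cap Z(\lambda)$ for some path $\lambda$ in $M$. Suppose that $g\ne1$ fixes this set pointwise. Then $g\lambda=\lambda$, so $g|_\lambda\neq1$ by pseudo-freeness. The element $g|_\lambda$ fixes $Y\cap Z(s(\lambda))$ pointwise, and hence, by (7), it fixes $s(\lambda)E^*M$ pointwise.

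Conversely, an element that fixes $vE^*M$ pointwise fixes $Y\cap Z(v)$ pointwise. So (C3) says exactly that none of these sets $Y$ is bad.

(In [CN], $x_M$ is also required to have isotropy only in degree zero. Any infinite generic point with dense orbit has this property. The proof of Lemma 1 provides one, because the finite paths in $Y$ are countable and not isolated.)

**The bijection.** We have shown that the representatives correspond bijectively to the orbit closures, and that (C1)–(C3) hold exactly when $\mathcal G$ has essentially central isotropy.

Assume these conditions. By Lemma 4, Theorem A applies, and $\ker\pi_{x,z}=P_{x,z}$. The group $\Phi(I_x)$ is $n_L\mathbb Z$ for $x=x_L$ with $L\in\mathcal L$, and is zero for all other representatives. So Theorem A(a) gives the bijection.

**The topology.** We use condition (iii) of Theorem A(b), with each $W_g$ of the form $Z(\mu,h,\nu)$.

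If $I_x$ is trivial, only the requirement $y_n\to x$ remains. The same is true if $x_n\ne x$ for all $n$. Indeed, a non-unit $g\in I_x$ has nonzero degree, so by (O2) $W_g$ fixes only $x$, and $x\notin[x_n]$. This proves statement 1.

If $x_n=x=x_L$, then $y_n\to x$ forces $y_n=x$ eventually, since $x$ is isolated in its orbit. The condition becomes $z_n^l\to z^l$ for all $l\in n_L\mathbb Z$. This proves statement 2.

**Sharpness.** If one of (C1)–(C3) fails, some orbit closure $Y$ is bad. Take a nonempty open bisection $W\subset N_Y\setminus Y$ of degree zero, and $0\ne b\in C_c(s(W))$. The element $Wb-b$ of $C^*(\mathcal G_Y)$ is nonzero, so some primitive ideal does not contain it. Let $P$ be the preimage of that ideal in $C^*(\mathcal G)$.

By (4), every $\pi_{y,z}$ with $y\in Y$ kills $Wb-b$. For $y\notin Y$, the support of $\ker\pi_{y,z}$ is not contained in $Y$. So $P$ is none of these kernels. ∎

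## 5. Higher rank graphs

Let $(G,\Lambda)$ be a countable pseudo-free self-similar row-finite $k$-graph without sources. Its groupoid is defined as in §4, with $X=\Lambda^\infty$ and with length replaced by the degree $d\colon\Lambda\to\mathbb N^k$. In the definition of a maximal $G$-tail, (T2) becomes the requirement that $v\Lambda^{e_i}M\ne\emptyset$ for all $v\in M$ and all $i$.

Let $\operatorname{Per}(M)$ be the set of differences $d(\mu)-d(\nu)$, where $\mu,\nu$ are paths in $M$ and some $g$ satisfies $\mu(gy)=\nu y$ for all infinite paths $y$ in $M$ with range $s(\nu)$.

**Theorem C** ([CN, Theorem 5.12]). *Suppose that all vertex stabilizers are amenable. Suppose also that, for every maximal $G$-tail $M$ and every $v\in M$, no $g\ne1$ fixes $v\Lambda M$ pointwise. Then $\mathcal G$ is amenable, and*
$$(M(x),\,z|_{\operatorname{Per}(M(x))})\mapsto\ker\pi_{x,z}\qquad(x\in X,\ z\in\mathbb T^k)$$
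*is a well-defined bijection from the set of pairs $(M,\chi)$ with $\chi\in\widehat{\operatorname{Per}(M)}$ onto $\operatorname{Prim}C^*(\mathcal G)$.*

*Given $x$, choose for each $l\in\operatorname{Per}(M(x))$ a triple $(p_l,g_l,q_l)$ with $p_l-q_l=l$ and $\sigma^{p_l}y=g_l\sigma^{q_l}y$ for all $y\in\overline{[x]}$ near $x$. Then $\ker\pi_{x_n,z_n}\to\ker\pi_{x,z}$ if and only if there are $y_n\in[x_n]$ with $y_n\to x$ such that, for each $l$, $z_n^l\to z^l$ along the $n$ satisfying*
$$l\in\operatorname{Per}(M(x_n))\quad\text{and}\quad\sigma^{p_l}y_n=g_l\sigma^{q_l}y_n.\tag{9}$$

*Proof.* The proof of Lemma 4 applies. The nuclear algebras $D_{(n,\dots,n)}$ now increase, and their union is dense in the fixed-point algebra of the action of $\mathbb T^k$.

Cylinder sets form a base of $X$. So (7) shows that $\overline{[x]}$ is the set $Y_{M(x)}$ of infinite paths in $M(x)$. Every maximal $G$-tail occurs, by the proof of Lemma 3(b) with a path of degree $(1,\dots,1)$ appended at each step. The argument of Case 3 shows that no $Y_M$ is bad.

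The sets $Z(\mu,g,\nu)\cap\mathcal G_{Y_M}$, with $\mu,\nu$ in $M$, form a base of $\mathcal G_{Y_M}$. Hence $H_{Y_M}=\operatorname{Per}(M)$, and Theorem A(a) gives the bijection.

The bisection $Z(x(0,p_l),g_l,x(0,q_l))$ contains the element of $I_x$ of degree $l$. It fixes a point $y$ near $x$ exactly when $\sigma^{p_l}y=g_l\sigma^{q_l}y$. So, apart from finitely many $n$, the set of indices satisfying (9) lies between the index sets in (ii) and (iii) of Theorem A(b). The convergence criterion follows. ∎

Christensen and Neshveyev also translate this last criterion into the language of finite paths [CN, Theorem 5.20]. We do not reprove that translation.

## References

[AS] R. J. Archbold and J. S. Spielberg, *Topologically free actions and ideals in discrete C\*-dynamical systems*, Proc. Edinburgh Math. Soc. 37 (1994).

[BHRS] T. Bates, J. H. Hong, I. Raeburn and W. Szymański, *The ideal structure of the C\*-algebras of infinite graphs*, arXiv:math/0109142.

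[BO] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.

[CN] J. Christensen and S. Neshveyev, *The ideal structure of Exel–Pardo algebras and their higher rank analogues*, arXiv:2605.23728.

[CN1] J. Christensen and S. Neshveyev, *Isotropy fibers of ideals in groupoid C\*-algebras*, arXiv:2308.10768.

[CN2] J. Christensen and S. Neshveyev, *The primitive spectrum of C\*-algebras of étale groupoids with abelian isotropy*, arXiv:2405.02025.

[CS] T. M. Carlsen and A. Sims, *On Hong and Szymański's description of the primitive-ideal space of a graph algebra*, arXiv:1512.02850.

[EP] R. Exel and E. Pardo, *Self-similar graphs, a unified treatment of Katsura and Nekrashevych C\*-algebras*, Adv. Math. 306 (2017).

[HS] J. H. Hong and W. Szymański, *The primitive ideal space of the C\*-algebras of infinite graphs*, arXiv:math/0211162.

[IW] M. Ionescu and D. P. Williams, *The generalized Effros–Hahn conjecture for groupoids*, arXiv:0807.4683.

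[SW] A. Sims and D. P. Williams, *The primitive ideals of some étale groupoid C\*-algebras*, arXiv:1501.02302.
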